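\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Finite speed of propagation for each phase]{Finite speed of propagation for each phase\\ in a thin film Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every non-negative weak solution to the thin film approximation of the two-phase Muskat problem on the real line, the support of each fluid layer is shown to advance and to recede at finite speed. No local energy estimate is assumed. When the mass is finite, each support is H\"older continuous in time for the Hausdorff distance, with the optimal exponent $1/3$. We also determine the waiting time of the total height up to a constant factor.
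\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

The thicknesses $f\ge0$ and $g\ge0$ of two thin layers of immiscible fluids, lying one above the other in a porous medium and driven by gravity, are governed by the system
\begin{equation}\label{P}
\left\{
\begin{array}{rcl}
\p_t f & = & \p_x\left( f \p_x\left( (1+R) f +R g\right)\right),\\[1ex]
\p_t g & = & R_\mu\p_x\left( g \p_x\left( f + g \right)\right),
\end{array}
\right.
\qquad (t,x)\in (0,\infty)\times \R,
\end{equation}
with initial condition $(f,g)(0)=(f_0,g_0)$, see \cite{EMM12}. The positive constants $R$ and $R_\mu$ are determined by the densities and viscosities of the fluids. When one of the fluids is absent, \eqref{P} reduces to the porous medium equation.

The propagation properties of \eqref{P} were studied by Lauren\c cot and Matioc \cite{LM17} with the energy methods of \cite{Be96,DPGG03}. They proved that the support of $f+g$ expands at finite speed and at most like $t^{1/3}$, and they gave a sufficient condition for a waiting time to occur. Two questions were left open there. First, the results apply only to weak solutions which satisfy an additional local energy estimate. At least one such solution exists, but the estimate was not obtained for arbitrary weak solutions, nor for the gradient flow solutions of \cite{LM13}, and uniqueness is not known. Second, the results do not say whether one fluid can spread at infinite speed through the region occupied by the other. Further work on \eqref{P} deals with the large time behavior \cite{ACCL19,LMss}, the existence of bounded solutions \cite{LMb1,LMb2}, and weak-strong uniqueness \cite{GHJ26,LMws}. To our knowledge, it settles neither question. In this paper we show that finite speed of propagation holds for all weak solutions and for each component.

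\begin{defn}\label{D1}
Let $f_0,g_0\in L_2(\R)$ be non-negative. A pair $(f,g)$ of non-negative functions is a weak solution to \eqref{P} if
\begin{itemize}
\item[$(i)$] $f,g\in L_\infty(0,T;L_2(\R))\cap L_2(0,T;H^1(\R))$ for all $T>0$,
\item[$(ii)$] $f,g\in C([0,\infty);H^{-1}(\R))$ and $(f,g)(0)=(f_0,g_0)$,
\item[$(iii)$] the equations \eqref{P} hold in the sense of distributions.
\end{itemize}
\end{defn}

This class contains the weak solutions of \cite{LM13,LM17}. We write $I_r(a):=(a-r,a+r)$ and $I_r:=I_r(0)$, and we measure the initial data by
\begin{equation}\label{Lam}
\Lambda(a,r_0):=\sup_{r>r_0}\frac1{r^3}\int_{I_r(a)}(f_0+g_0)\,dx,\qquad a\in\R,\ r_0\ge0.
\end{equation}
This quantity is finite when $r_0>0$. Our main result reads as follows.

\begin{thm}[Finite speed of propagation for each phase]\label{MT1}
There is a constant $C_*=C_*(R,R_\mu)>0$ with the following property. Let $(f,g)$ be any weak solution to \eqref{P}, let $v\in\{f,g\}$, and let $a\in\R$, $r_0>0$, and $T>0$ satisfy
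\[
T\,\Lambda(a,r_0)\le C_*.
\]
If $\supp v(t_0)\cap I_{r_0}(a)=\emptyset$ for some $t_0\in[0,T]$, then
\[
\supp v(t)\cap I_{r_0/2}(a)=\emptyset\qquad\text{for all $t\in[0,T]$.}
\]
\end{thm}

The other component need not vanish, be positive, or be bounded in $I_{r_0}(a)$. The choice $t_0=0$ limits the speed at which a fluid advances, while the choice $t_0=T$ limits the speed at which it is driven out by the other fluid. Both statements can be expressed with the Hausdorff distance $d_H$.

\begin{cor}[Motion of the supports]\label{MC}
Let $(f,g)$ be any weak solution to \eqref{P} with $M:=\|f_0+g_0\|_1<\infty$, and let $v\in\{f,g\}$ with $v(0)\ne0$. Then
\begin{equation}\label{Haus}
d_H\big(\supp v(t),\supp v(s)\big)\le \big(M|t-s|/C_*\big)^{1/3}\qquad\text{for all $s,t\ge0$.}
\end{equation}
If $v(0)$ is compactly supported, then there is also $c>0$, depending on $R$, $R_\mu$, and the initial data, such that $|\supp v(t)|\ge c\,t^{1/3}$ for all $t\ge1$.
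\end{cor}

Since $(f+g)(t)$ is continuous for almost every $t$, we may define the waiting time at $a\in\R$ by
\[
T_w(a):=\sup\{T\ge0\,:\,(f+g)(t,a)=0\text{ for a.e. }t\in(0,T)\}.
\]

\begin{thm}[Waiting time]\label{MT2}
There are positive constants $C_1$ and $C_2$, depending only on $R$ and $R_\mu$, such that any weak solution to \eqref{P} with $f_0+g_0\neq0$ satisfies
\[
\frac{C_1}{\Lambda(a,0)}\le T_w(a)\le\frac{C_2}{\Lambda(a,0)}\qquad\text{for all $a\in\R$.}
\]
If $a$ is an endpoint of an open interval on which $f_0+g_0$ vanishes, then $a$ belongs to $\overline{\R\setminus\supp(f+g)(t)}$ for all small $t>0$ if and only if
\begin{equation}\label{WT}
\limsup_{r\to0}\frac1{r^3}\int_{I_r(a)}(f_0+g_0)\,dx<\infty.
\end{equation}
\end{thm}

\begin{rem}
\begin{itemize}
\item[$(a)$] We have $\Lambda(a,r_0)\le2\|f_0+g_0\|_q\,r_0^{-2-1/q}$ for $q\in[1,\infty]$. The case $q=2$ gives, for each component, the time scale found in \cite{LM17} for $f+g$. The constant in \eqref{Haus} depends on the data only through the mass, whereas that in \cite{LM17} involves the energy and the second moments.
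\item[$(b)$] The time scale in Theorem~\ref{MT1} is optimal. Indeed, if $f_0+g_0$ vanishes in $I_{r_0}(a)$, then $\Lambda(a,0)=\Lambda(a,r_0)$, so that $T_w(a)\le C_2/\Lambda(a,r_0)$.
\item[$(c)$] The sufficient condition of \cite{LM17} is $\int_{I_r(a)}(f_0+g_0)^2\,dx=O(r^5)$, which is strictly stronger than \eqref{WT}. For the porous medium equation the criterion \eqref{WT} is classical \cite{Al85,CS85,Va84}. A criterion of the same type for the thin film equation is obtained in \cite{DF22}.
\end{itemize}
\end{rem}

The difficulty in Theorem~\ref{MT1} is that, where $f$ is small and $g$ is not, $f$ is transported by a multiple of $\p_xg$, and this velocity is only known to be square integrable. We do not bound it everywhere. On the line it is enough to find, near each end of an interval, one point through which little of $f$ passes. We look for such a point in a region where the rescaled solution is close to the constant state $(0,1)$. There we compare it with a sequence of smooth solutions to the porous medium equation, in the spirit of the iterations of De Giorgi and Campanato. The comparison relies on a local version of the relative entropy used in \cite{LMws}. The argument is one-dimensional, and it neither uses nor proves the local energy estimate of \cite{LM17}.

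The paper is organized as follows. In Section~\ref{Sec2} we derive local bounds from a maximum principle, state an estimate on the flux of one component, and prove the results above. The flux estimate is established in Section~\ref{Sec3}.

\section{Finite speed of propagation}\label{Sec2}

We first write \eqref{P} in a form which covers both components. Given $k>0$ and $\nu>0$, consider
\begin{equation}\label{N}
\p_tf=k\,\p_x(f\p_xp),\qquad \p_tg=\p_x(g\p_xh),\qquad h:=f+g,\quad p:=h+\nu f.
\end{equation}
If $(f,g)$ solves \eqref{P}, then $(R_\mu f,R_\mu g)$ solves \eqref{N} with $k=R/R_\mu$, and $(Rg,(1+R)f)$ solves \eqref{N} with $k=R_\mu/(1+R)$. In both cases $\nu=1/R$. It is therefore sufficient to study the first component of \eqref{N}.

From now on $u=(f,g)$ is a weak solution to \eqref{N} in the sense of Definition~\ref{D1}. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $k$ and $\nu$. The map $t\mapsto u(t)$ is weakly continuous in $L_2$. Moreover, for all $T>0$, the components of $u$ belong to $L_4((0,T)\times\R)$ and the fluxes $f\p_xp$ and $g\p_xh$ belong to $L_1(0,T;L_1(\R)\cap L_2(\R))$. Hence
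\begin{equation}\label{weak}
\Big[\int_\R f\psi\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\R f\,(\p_t\psi-k\,\p_xp\,\p_x\psi)\,dx\,dt
\end{equation}
for all $0\le t_1<t_2$ and all compactly supported Lipschitz functions $\psi$ on $[t_1,t_2]\times\R$, and similarly for $g$. In particular, the masses of $f$ and $g$ are conserved when they are finite. We set
\[
\rho:=\frac fk+g,\qquad P:=\frac{h^2+\nu f^2}2,\qquad \rho_0:=\rho(0).
\]
Since $\p_xP=f\p_xp+g\p_xh$, we have
\begin{equation}\label{rho}
\p_t\rho=\p_x^2P,\qquad A_-\rho^2\le P\le A_+\rho^2,
\end{equation}
with positive constants $A_\pm$ depending only on $k$ and $\nu$. This identity also underlies the second moment estimate in \cite{LM17}. As $\rho$ is comparable to $f+g$, we henceforth define $\Lambda$ with $\rho_0$ in place of $f_0+g_0$ in \eqref{Lam}.

For $s\ge0$, $x_0\in\R$, and $\theta,\ell>0$, the function
\begin{equation}\label{scal}
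\tilde u(t,x):=\frac{\theta}{\ell^2}\,u(s+\theta t,x_0+\ell x)
\end{equation}
is again a weak solution. Under this transformation the masses $\int f\,dx$ and $\int\rho\,dx$, as well as the integrated flux $\int f|\p_xp|\,dt$, are all multiplied by $\theta/\ell^3$.

We fix $\delta:=1/(576A_+)$ and introduce, for $m\ge0$, the condition
\begin{equation}\tag{$H_m$}
\int_{I_r}\rho_0\,dx\le m+\delta r^3\qquad\text{for all $r>0$.}
\end{equation}
We also set
\[
w(t,x):=\int_0^tP(s,x)\,ds,\qquad W(t,x):=w(t,x)+\int_0^x(x-y)\rho_0(y)\,dy.
\]
As $P\in L_1(0,T;H^1(\R))$, we have $w\in W^1_1(0,T;H^1(\R))$ for all $T>0$. By \eqref{rho},
\begin{equation}\label{W}
\p_tW=P\qquad\text{and}\qquad \p_x^2W(t)=\rho(t)\quad\text{for all $t\geq0$.}
\end{equation}
Thus $W(t)$ is non-negative and convex, and both $W(t)$ and $w(t)$ are of class $C^1$.

\begin{lemma}\label{L1}
Assume $(H_m)$. Then, for $t\in[0,2]$, $x\in\R$, and $r\ge1$,
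\begin{gather}
W(t,x)\le m^{4/3}\delta^{-1/3}+\delta x^4,\label{B1}\\
\int_{I_r}\rho(t)\,dx\le C(m)\,r^3,\qquad \int_0^2\!\!\int_{I_r}\rho^3\,dx\,dt\le C(m,r).\label{B2}
\end{gather}
\end{lemma}

\begin{proof}
Let $b(t):=\delta(2+t)/4$ and $\Theta(t):=\max_{x\in\R}\{W(t,x)-b(t)x^4\}$ for $t\in[0,2]$. Since $w$ is bounded on $[0,2]\times\R$ and $\rho_0\in L_2(\R)$, the maximum is attained in a compact set independent of $t$. Hence $\Theta$ is absolutely continuous. By $(H_m)$ and Young's inequality,
\[
W(0,x)\le m|x|+\frac{\delta x^4}4\le m^{4/3}\delta^{-1/3}+\frac{\delta x^4}2,
\]
so that $\Theta(0)\le m^{4/3}\delta^{-1/3}$. For almost every $t$, the function $\Theta$ is differentiable at $t$, the map $w$ is differentiable at $t$ in $H^1(\R)$ with derivative $P(t)$, and $u(t)$ is continuous. Let $x_t$ be a maximum point at such a time. Then \eqref{W} gives $0\le\rho(t,x_t)\le12\delta x_t^2$, and therefore
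\[
\Theta'(t)=P(t,x_t)-\frac\delta4x_t^4\le\Big(144A_+\delta^2-\frac\delta4\Big)x_t^4=0.
\]
This proves \eqref{B1}. The first bound in \eqref{B2} follows from
\[
r\int_{I_r}\rho(t)\,dx\le\int_\R(2r-|x|)_+\,\rho(t)\,dx\le W(t,2r)+W(t,-2r).
\]
Next, let $\zeta\in C_0^\infty(I_{r+1})$ be non-negative and equal to $1$ on $I_r$. By \eqref{W},
\[
\frac12\Big[\int_\R\zeta|\p_xW|^2\,dx\Big]_0^2+\int_0^2\!\!\int_\R\zeta\rho P\,dx\,dt=-\int_0^2\!\!\int_\R P\,\p_xW\,\p_x\zeta\,dx\,dt.
\]
Convexity and \eqref{B1} give $|\p_xW|\le C(m,r)$ on $[0,2]\times I_{r+1}$, while $\int_0^2P\,dt\le W(2)\le C(m,r)$ on $I_{r+1}$. Since $\rho P\ge A_-\rho^3$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
We may assume that $a=0$. Note that $T\le T_w(0)$ if and only if $w(T,0)=0$. If $\Lambda(0,0)<\infty$, then the solution \eqref{scal} with $s=x_0=0$, $\ell=1$, and $\theta=\delta/\Lambda(0,0)$ satisfies $(H_0)$. Thus \eqref{B1} gives $T_w(0)\ge2\delta/\Lambda(0,0)$.

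Conversely, let $w(T,0)=0$ for some $T>0$. For $t\le T$ the non-negative function $w(t)$ vanishes at $0$, so that $W(t,0)=\p_xW(t,0)=0$. Hence, for $r>0$,
\[
E(t):=\int_{I_r}W(t)\,dx=\frac12\int_{I_r}(r-|x|)^2\rho(t)\,dx .
\]
The Cauchy--Schwarz inequality gives $E'\ge A_-\int_{I_r}\rho^2\,dx\ge10A_-r^{-5}E^2$ on $(0,T)$. Consequently
\[
\frac{r^2}8\int_{I_{r/2}}\rho_0\,dx\le E(0)\le\frac{r^5}{10A_-T},
\]
which shows that $T\Lambda(0,0)\le C$.

Finally, let $\rho_0$ vanish on $(0,b)$, say. Condition \eqref{WT} is equivalent to $\Lambda(0,0)<\infty$. For $x\in(0,b/2)$, the interval $I_r(x)$ carries no initial mass if $r\le x$ and is contained in $I_{2r}$ otherwise. Therefore $\Lambda(x,0)\le8\Lambda(0,0)$. If \eqref{WT} holds, it follows that $w(t)$ vanishes on $(0,b/2)$ for small $t$, and so does $\rho(t)=\rho_0+\p_x^2w(t)$. Conversely, if $0\in\overline{\R\setminus\supp\rho(t)}$ for all small $t$, then $T_w(0)>0$, because $\rho(t)$ is continuous for almost every $t$. Hence $\Lambda(0,0)<\infty$.
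\end{proof}

Theorem~\ref{MT1} rests on the next estimate. The essential point is that its right-hand side is linear in $f$ and does not involve $g$.

\begin{prop}[Flux estimate]\label{PF}
There are $\tau\in(0,1/2)$ and $C_0>0$, depending only on $k$ and $\nu$, such that the function
\[
J_t(x):=k\int_{(1-\tau)t}^{(1+\tau)t}(f|\p_xp|)(s,x)\,ds
\]
satisfies
\begin{equation}\label{flux}
\essinf_{I_{6r}(x_1)}J_t\le C_0\int_{I_{6r}(x_1)}f(t)\,dx
\end{equation}
for all $t>0$, $x_1\in\R$, and $r>0$ with $t\,\Lambda(x_1,r)\le\delta$.
\end{prop}

We postpone the proof to Section~\ref{Sec3}. The constant $C_0$ may be large, but this can be compensated by choosing among many intervals.

\begin{lemma}\label{L2}
Assume that $\Lambda(0,1)\le1$ and set $r(t):=(8t/\delta)^{1/3}$. Let $N\ge1$ be an integer, and let $t>0$ and $b\in(0,1]$ be such that $b':=b-12Nr(t)>0$. Then
\[
\int_{I_{b'}}f(s)\,dx\le\Big(1+\frac{C_0}N\Big)\int_{I_b}f(t)\,dx\qquad\text{whenever $|s-t|\le\tau t$.}
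\]
\end{lemma}

\begin{proof}
Since $r(t)<1$, we have $\Lambda(x_1,r(t))\le(1+1/r(t))^3\le\delta/t$ for $|x_1|\le1$. Divide each of the intervals $(-b,-b')$ and $(b',b)$ into $N$ intervals of length $12r(t)$. On each side select one which carries the least mass of $f(t)$, and call these $I^-$ and $I^+$. By \eqref{flux},
\[
\essinf_{I^-}J_t+\essinf_{I^+}J_t\le\frac{C_0}N\int_{I_b}f(t)\,dx.
\]
Let $x^\pm\in I^\pm$ be Lebesgue points of $J_t\in L_1(\R)$. Using piecewise affine approximations of the characteristic function of $(x^-,x^+)$ in \eqref{weak}, we get
\[
\int_{x^-}^{x^+}f(s)\,dx\le\int_{x^-}^{x^+}f(t)\,dx+J_t(x^-)+J_t(x^+).
\]
Since $I_{b'}\subset(x^-,x^+)\subset I_b$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT1}]
Fix $N$ such that $1+C_0/N\le(1+\tau)^{1/2}$, and then $T_0>0$ such that
\begin{equation}\label{T0}
12N\sum_{j=0}^\infty r\big(T_0(1+\tau)^{-j}\big)\le\frac16.
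\end{equation}
Both depend only on $k$ and $\nu$. By \eqref{scal}, it suffices to treat the case where $a=0$, $r_0=1$, $\Lambda(0,1)\le1$, and $T=T_0$. Thus $f(t_0)=0$ in $I_1$ for some $t_0\in[0,T_0]$.

We first show that $f_0=0$ in $I_{5/6}$. This is clear if $t_0=0$. Otherwise, we apply Lemma~\ref{L2} successively with $t=t_0(1+\tau)^{-j}$ and $s=t_0(1+\tau)^{-j-1}$ for $j\ge0$. In view of \eqref{T0}, $f$ vanishes in $I_{5/6}$ at each of these times, and we conclude by weak continuity.

Now let $t\in(0,T_0]$ and $s_j:=t(1+\tau)^{-j}$. We apply Lemma~\ref{L2} to pass from $s_j$ to $s_{j-1}$ for $j=n,\dots,1$, starting with $b=2/3$. By \eqref{T0} and the choice of $N$,
\begin{equation}\label{grow}
\int_{I_{1/2}}f(t)\,dx\le(1+\tau)^{n/2}\int_{I_{2/3}}f(s_n)\,dx=\Big(\frac t{s_n}\Big)^{1/2}\int_{I_{2/3}}f(s_n)\,dx.
\end{equation}
On the other hand, \eqref{weak} with a cut-off function supported in $I_{5/6}$ gives
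\[
\int_{I_{2/3}}f(s_n)\,dx\le Cs_n^{1/2}\sup_{s\le T_0}\|f(s)\|_2\Big(\int_0^{s_n}\|\p_xp\|_2^2\,ds\Big)^{1/2}=o\big(s_n^{1/2}\big).
\]
Letting $n\to\infty$ in \eqref{grow}, we find that $f(t)=0$ in $I_{1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{MC}]
As the mass is conserved, it suffices to prove \eqref{Haus} for $0=s<t$. In the original variables $\Lambda(a,r_0)\le M/r_0^3$, so that Theorem~\ref{MT1} applies at every $a\in\R$ with $T=t$ and $r_0=(Mt/C_*)^{1/3}$. The choices $t_0=0$ and $t_0=t$ show that a point at distance at least $r_0$ from one of the two supports does not belong to the other. This is \eqref{Haus}.

For the lower bound we return to \eqref{N}, with $v=f$. By \eqref{Haus} there is $b>0$, depending on the data, such that $\|\rho_0\|_1\le\delta b^3$ and $\supp f(t)\subset I_{bt^{1/3}}$ for all $t\ge1$. The solution \eqref{scal} with $s=x_0=0$, $\theta=t$, and $\ell=bt^{1/3}$ satisfies $(H_\delta)$. Moreover, $\tilde f(1)$ is supported in $I_1$ and has mass $\|f_0\|_1/b^3$. By estimate \eqref{E1} below, these functions are equi-integrable for $t\ge1$. The measure of their supports is therefore bounded from below, and scaling back completes the proof.
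\end{proof}

\section{The flux estimate for weak solutions}\label{Sec3}

The proof of Proposition~\ref{PF} has three parts. We first show that every weak solution satisfies a local entropy estimate. We then bound the flux of solutions which are close to $(0,1)$. Finally, we reduce the general case to this one.

\subsection{A local entropy estimate}

The fluxes are not known to be square integrable, so that the following chain rule requires a proof.

\begin{lemma}\label{L3}
Let $(v,q)=(f,kp)$ or $(v,q)=(g,h)$. Then
\begin{equation}\label{chain}
\p_t(v\ln v-v)=\p_x(v\ln v\,\p_xq)-\p_xv\,\p_xq,
\end{equation}
in the same integral sense as \eqref{weak}.
\end{lemma}

\begin{proof}
Let $[\,\cdot\,]_\e$ denote the convolution in space with $e^{-|x|/\e}/(2\e)$, and set $v_\e:=[v]_\e$. Then $v_\e\in W^1_1(0,T;H^1(\R))$ and $\p_tv_\e=\p_x[v\p_xq]_\e$. Hence, for $\eta\in(0,1)$,
\begin{equation}\label{ch2}
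\p_t\big((v_\e+\eta)\ln(v_\e+\eta)-v_\e\big)=\p_x\big(\ln(v_\e+\eta)[v\p_xq]_\e\big)-\frac{\p_xv_\e\,[v\p_xq]_\e}{v_\e+\eta}.
\end{equation}
Set $a_\e:=[|\p_xv|^2]_\e^{1/2}$ and $b_\e:=[|\p_xq|^2]_\e^{1/2}$. The choice of the kernel gives
\[
|\p_xv_\e|\le\min\{a_\e,v_\e/\e\},\qquad [v^2]_\e\le v_\e^2+4\e^2a_\e^2.
\]
The first bound uses $v\ge0$. The second is the Poincar\'e inequality for the exponential measure. It follows from the inequality $\int_0^\infty|\phi-\phi(0)|^2e^{-x}dx\le4\int_0^\infty|\phi'|^2e^{-x}dx$, which is obtained by an integration by parts. Thus $|[v\p_xq]_\e|\le(v_\e+2\e a_\e)b_\e$, and the last term in \eqref{ch2} is bounded in absolute value by $3a_\e b_\e$. This majorant converges in $L_1((0,T)\times\R)$ as $\e\to0$. By the generalized dominated convergence theorem, that term converges in $L_1$ to $v\,\p_xv\,\p_xq/(v+\eta)$.

The other terms pass to the limit because $[v\p_xq]_\e\to v\p_xq$ in $L_1(0,T;L_2(\R))$ and $v_\e(t)\to v(t)$ in $L_2(\R)$ for every $t$, with $\|v_\e(t)\|_2\le\|v(t)\|_2$. We finally let $\eta\to0$ by dominated convergence. Here we use that $|v\ln(v+\eta)|\le C(1+v^2)$, that $v\in L_4$, and that $\p_xv=0$ almost everywhere on $\{v=0\}$.
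\end{proof}

For $v\ge0$ and $b>0$ let $\Phi(v|b):=v\ln(v/b)-v+b$. We recall that
\begin{equation}\label{CK}
(\sqrt v-\sqrt b)^2\le\Phi(v|b)\le\frac{(v-b)^2}b,\qquad |v-b|\le\Phi(v|b)+2\sqrt{b\,\Phi(v|b)}.
\end{equation}

\begin{lemma}\label{L4}
Let $\zeta:[0,2]\times\R\to[0,1]$ be Lipschitz with compact support $Z$. Let $U$ be a smooth solution to $\p_tU=\p_x(U\p_xU)$ in a neighborhood of $Z$, with $1/2\le U\le2$, and assume that
\[
|\p_t\zeta|+|\p_x\zeta|^2+|\p_xU|^2+|\p_x^2U|\le\kappa\qquad\text{a.e. in $Z$.}
\]
Given $\lambda\in(0,1]$, set $S:=\Phi(f|\lambda)/k+\Phi(g|U)$. Then
\begin{multline*}
\sup_{t\in[0,2]}\int_\R(\zeta^2S)(t)\,dx+\iint_Z\zeta^2\big(|\p_xf|^2+|\p_x(g-U)|^2\big)\,dx\,dt
\le C\int_\R(\zeta^2S)(0)\,dx\\
+C\kappa\iint_Z\big(\lambda+\lambda^{-1/4}(f+f^3)+|\rho-U|^2+|\rho-U|^3\big)\,dx\,dt.
\end{multline*}
\end{lemma}

\begin{proof}
Let $y:=h-U$. Lemma~\ref{L3} and the equations for $f$, $g$, and $U$ give
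\begin{align*}
\frac1k\p_t\Phi(f|\lambda)&=\p_x\Big(f\ln\frac f\lambda\,\p_xp\Big)-\p_xf\,\p_xp,\\
\p_t\Phi(g|U)&=\p_x\Big(g\ln\frac gU\,\p_xh+(U-g)\p_xU\Big)-\Big(\p_xg-\frac gU\p_xU\Big)\p_xy.
\end{align*}
We add these identities and use $p=U+y+\nu f$ and $g=U+y-f$ to obtain
\[
\p_tS+|\p_xy|^2+\nu|\p_xf|^2=\p_x\mathcal F+(f-\lambda)\p_x^2U+\frac{g-U}U\,\p_xU\,\p_xy,
\]
where
\[
\mathcal F:=f\ln\frac f\lambda\,\p_x(y+\nu f)+g\ln\frac gU\,\p_xy+\big(\Phi(f|\lambda)+\Phi(g|U)\big)\p_xU.
\]
We test with $\zeta^2$ and absorb the terms containing $\p_xy$ and $\p_xf$ by Young's inequality. This gives the claimed estimate with the last integrand replaced by
\[
S+f+\lambda+|g-U|^2+f^2\ln^2\frac f\lambda+g^2\ln^2\frac gU.
\]
We conclude by means of $|g-U|\le|\rho-U|+f/k$ and the elementary bounds
\begin{align*}
\Phi(f|\lambda)+f^2\ln^2\frac f\lambda&\le\lambda+C(1+\ln^2\lambda)(f+f^3)\le\lambda+C\lambda^{-1/4}(f+f^3),\\
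\Phi(g|U)+g^2\ln^2\frac gU&\le C\big(|g-U|^2+|g-U|^3\big).\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{C1}
Assume $(H_\delta)$. Then, for $1/2\le t_1<t_2\le2$,
\begin{gather}
\sup_{t\in[1/2,2]}\int_{I_6}\rho(t)\ln(1+\rho(t))\,dx+\int_{1/2}^2\int_{I_6}|\p_xu|^2\,dx\,dt\le C,\label{E1}\\
\int_{t_1}^{t_2}\!\!\int_{I_6}f|\p_xp|\,dx\,dt\le C(t_2-t_1)^{1/6}.\label{E2}
\end{gather}
\end{cor}

\begin{proof}
Apply Lemma~\ref{L4} with $U=\lambda=1$ and a function $\zeta$ which vanishes at $t=0$ and equals $1$ on $[1/2,2]\times I_6$. The right-hand side is bounded thanks to \eqref{B2}, and $\rho\ln(1+\rho)\le C(1+S)$. This proves \eqref{E1}. Estimate \eqref{E2} follows from \eqref{B2}, \eqref{E1}, and H\"older's inequality with exponents $3$, $2$, and $6$.
\end{proof}

\subsection{Solutions close to a constant state}

We shall use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
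\|v\|_4^4\le C\|v\|_1^2\big(\|\p_xv\|_2^2+\|v\|_1^2\big),\qquad
\|v\|_2^2\le C\|v\|_1^{4/3}\big(\|\p_xv\|_2^2+\|v\|_1^2\big)^{1/3}
\end{equation}
on intervals of length between $2$ and $4$. We also fix $\beta\in C^\infty(\R)$ such that $\beta(s)=s^2/2$ for $|s-1|\le1/4$, $|\beta'-1|\le1/2$, and $\beta''$ is compactly supported. The equation
\begin{equation}\label{beta}
\p_tU=\p_x^2\beta(U)
\end{equation}
is uniformly parabolic, and we record a standard consequence of this fact.

\begin{lemma}\label{L5}
Let $U,V\in L_2(\mathcal O)$ be distributional solutions to \eqref{beta} in an open set $\mathcal O\subset\R^2$. Then $U$ and $V$ are smooth. If the closure of $\mathcal C:=(t_0-r^2,t_0)\times I_r(x_0)$ lies in $\mathcal O$, and if the norms of $U$ and $V$ in $L_2(\mathcal C)$ are at most $3r^{3/2}$, then
\[
\sum_{j=0}^2r^j|\p_x^j(U-V)(t_0,x_0)|\le Cr^{-3/2}\|U-V\|_{L_2(\mathcal C)}.
\]
\end{lemma}

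\begin{proof}
By parabolic scaling we may take $r=1$. The average $U^\eta:=\eta^{-1}\int_0^\eta U(\cdot,\cdot+y)\,dy$ has a locally square integrable space derivative and solves $\p_tU^\eta=\p_x(a_\eta\p_xU^\eta)$, where $a_\eta\in[1/2,3/2]$ is a difference quotient of $\beta$. The Caccioppoli inequality and the De Giorgi--Nash--Moser theorem \cite[Chapter~III]{LSU} bound its interior $L_2(H^1)$ and H\"older norms by its $L_2$ norm, uniformly in $\eta$. Thus $U$ is a H\"older continuous weak solution to $\p_tU=\p_x(\beta'(U)\p_xU)$. The interior Schauder estimates \cite[Chapters~III--IV]{LSU} then show that $U$ is smooth, and that each of its derivatives is bounded on $(t_0-1/4,t_0]\times I_{1/2}(x_0)$ by a constant independent of $U$. The same holds for $V$. Finally, $Y:=U-V$ solves $\p_tY=\p_x^2(aY)$ with $a:=\int_0^1\beta'(V+sY)\,ds$. The claim is the interior estimate for this linear equation with smooth coefficients.
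\end{proof}

The next result is the main step of the proof.

\begin{prop}\label{PE}
There is $\e_0>0$, depending only on $k$ and $\nu$, such that
\begin{equation}\label{small}
\sup_{t\in[0,2]}\int_{I_2}f(t)\,dx+\int_0^2\!\!\int_{I_2}|\rho-1|^4\,dx\,dt\le\e_0
\end{equation}
implies
\begin{equation}\label{lin}
\int_{1/2}^{3/2}\!\!\int_{I_1}f|\p_xp|\,dx\,dt\le C\mu,\qquad\text{where }\mu:=\int_{I_2}f(1)\,dx.
\end{equation}
\end{prop}

\begin{proof}
Let $d(t,x):=|t-1|+(|x|-1)_+$ and $Q(r):=\{d<r\}$. For $r\in[1/2,1]$ we have
\[
(1/2,3/2)\times I_1\subset Q(r)\subset(0,2)\times I_2,
\]
and the non-empty time slices $Q(r)^t$ are intervals of length between $2$ and $4$. For $n\ge0$ we set
\[
r_n:=\frac{1+2^{-n}}2,\qquad \sigma_n:=\frac{r_n-r_{n+1}}4=2^{-n-4},\qquad Q_n:=Q(r_n),\qquad\lambda_n:=2^{-24n}\e.
\]
Here $\e\in(0,1)$ will be subject to finitely many smallness conditions, none of which depends on $n$. We also define $\alpha:=\min\{1/8,1/k\}$, $\mathcal B:=\{|\rho-1|>1/4\}$, and
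\[
X_n:=\sup_t\int_{Q_n^t}f(t)\,dx+\iint_{Q_n\cap\mathcal B}(1+\rho^4)\,dx\,dt.
\]
We say that $(\mathcal P_n)$ holds if $X_n\le\lambda_n$ and there is a solution $U_n$ to \eqref{beta} in $Q_n$ such that
\begin{equation}\label{Un}
\|\rho-U_n\|_{L_2(Q_n)}\le\lambda_n^{1/4},\qquad\sum_{j=0}^2|\p_x^j(U_n-1)|\le\alpha(1-2^{-n})\quad\text{in $Q_n$.}
\end{equation}
If $\e_0$ is a sufficiently small multiple of $\e$, then \eqref{small} gives $(\mathcal P_0)$ with $U_0=1$. In Steps~1--3 we assume that $(\mathcal P_n)$ holds.

\smallskip
\noindent\emph{Step 1: A new comparison function.}
Let $F:=(P-\beta(\rho)){\bf 1}_{Q_n}$. Outside $\mathcal B$ the functions $f$ and $g$ are bounded and $|P-\rho^2/2|\le Cf$, while $|F|\le C(1+\rho^2)$ on $\mathcal B$. Hence $\|F\|_{L_2(\R^2)}^2\le CX_n\le C\lambda_n$.

Extend $\rho$ by zero for $t<0$, and let $\mathcal T$ be the Fourier multiplier on $L_2(\R^2)$ with symbol $-\xi^2/(i\omega+\xi^2)$. Then $\|\mathcal T\|\le1$ and $(\p_t-\p_x^2)\mathcal T=\p_x^2$. Since $|\beta'-1|\le1/2$, the map
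\[
z\mapsto\mathcal T\big[\beta(\rho+z)-\beta(\rho)-z-F\big]
\]
is a contraction on $L_2(\R^2)$. Its fixed point satisfies
\[
\p_tz=\p_x^2\big(\beta(\rho+z)-\beta(\rho)-F\big),\qquad \|z\|_{L_2(\R^2)}\le2\|F\|_{L_2(\R^2)}.
\]
In view of \eqref{rho}, the function $U:=\rho+z$ solves \eqref{beta} in $Q_n$, and, for small $\e$,
\begin{equation}\label{U2}
\|\rho-U\|_{L_2(Q_n)}\le C\lambda_n^{1/2}\le\lambda_{n+1}^{1/4}.
\end{equation}
In particular $\|U-U_n\|_{L_2(Q_n)}\le2\lambda_n^{1/4}=2^{1-6n}\e^{1/4}$. As $|U_n|\le9/8$, Lemma~\ref{L5} applies for small $\e$ to $U$ and $U_n$, with $r=\sigma_n/2$, at every point of $Q(r_n-\sigma_n)$. It gives
\[
\sum_{j=0}^2|\p_x^j(U-U_n)|\le C2^{4n}\lambda_n^{1/4}\le\alpha2^{-n-1}\qquad\text{in $Q(r_n-\sigma_n)$,}
\]
again for small $\e$. Thus $U_{n+1}:=U$ satisfies \eqref{Un} with $n+1$ in place of $n$. Moreover,
\begin{equation}\label{U3}
|U-1|+|\p_xU|+|\p_x^2U|\le\alpha,\qquad\p_tU=\p_x(U\p_xU)\qquad\text{in $Q(r_n-\sigma_n)$.}
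\end{equation}

\smallskip
\noindent\emph{Step 2: Superlinear estimates.}
Treating $\mathcal B$ and its complement separately, we infer from $X_n\le\lambda_n$, \eqref{U2}, and \eqref{U3} that
\[
\iint_{Q(r_n-\sigma_n)}\big(f+f^3+|\rho-U|^2+|\rho-U|^3\big)\,dx\,dt\le C\lambda_n.
\]
Let $Q':=Q(r_n-3\sigma_n)$. We apply Lemma~\ref{L4} with $\lambda=\lambda_n$, $\kappa=C4^n$, and $\zeta:=\min\{1,(r_n-2\sigma_n-d)_+/\sigma_n\}$. We obtain
\[
\sup_t\int_{(Q')^t}S\,dx+\iint_{Q'}\big(|\p_xf|^2+|\p_x(g-U)|^2\big)\,dx\,dt\le CD_n,\qquad D_n:=4^n\lambda_n^{3/4}.
\]
Note that $\lambda_n\le D_n\le1$. By \eqref{CK}, $\|\rho-U\|_1\le CD_n^{1/2}$ on each slice of $Q'$. Since $|\rho-U|\ge1/8$ on $Q'\cap\mathcal B$, the first inequality in \eqref{GN} yields
\begin{equation}\label{S1}
\iint_{Q'\cap\mathcal B}(1+\rho^4)\,dx\,dt\le C\iint_{Q'}|\rho-U|^4\,dx\,dt\le CD_n^2=C16^n\lambda_n^{3/2}.
\end{equation}
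The second inequality in \eqref{GN} gives $\iint_{Q'}f^2\,dx\,dt\le C\lambda_n^{4/3}D_n^{1/3}$. As $p-U=(1+\nu)f+g-U$, we conclude that
\begin{equation}\label{S2}
\iint_{Q'}f|\p_x(p-U)|\,dx\,dt\le C\lambda_n^{2/3}D_n^{2/3}\le C4^n\lambda_n^{7/6}.
\end{equation}
Since $4^n\lambda_n^{1/6}\le1$ and $|\p_xU|\le\alpha$, it follows in particular that
\begin{equation}\label{S3}
\int_{1/2}^{3/2}\!\!\int_{I_1}f|\p_xp|\,dx\,dt\le C\lambda_n.
\end{equation}

\smallskip
\noindent\emph{Step 3: Transport of the mass.}
The function $\psi:=\min\{1,(r_n-3\sigma_n-d)_+/\sigma_n\}$ equals $1$ on $Q_{n+1}$ and vanishes outside $Q'$. It satisfies $|\p_x\psi|\le1/\sigma_n$ and $\operatorname{sign}(t-1)\,\p_t\psi\le-|\p_x\psi|$. Since $k|\p_xU|\le1$, we have
\[
\operatorname{sign}(t-1)\,\big(\p_t\psi-k\,\p_xU\,\p_x\psi\big)\le0\qquad\text{a.e. in $Q'$.}
\]
Using \eqref{weak} between the times $1$ and $t$, together with \eqref{S2}, we find for all $t\in(0,2)$ that
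\[
\int_{Q_{n+1}^t}f(t)\,dx\le\mu+\frac k{\sigma_n}\iint_{Q'}f|\p_x(p-U)|\,dx\,dt\le\mu+C8^n\lambda_n^{7/6}.
\]
We add \eqref{S1} and note that $16^n\lambda_n^{1/6}=\e^{1/6}$. For small $\e$ this gives
\[
X_{n+1}\le\mu+C\e^{1/6}\lambda_n\le\mu+\frac{\lambda_{n+1}}2.
\]
Therefore $(\mathcal P_n)$ implies $(\mathcal P_{n+1})$ provided that $2\mu\le\lambda_{n+1}$.

\smallskip
\noindent\emph{Step 4: Conclusion.}
If $\mu=0$, then $(\mathcal P_n)$ holds for all $n$, and we let $n\to\infty$ in \eqref{S3}. Otherwise, let $n\ge0$ be the first integer such that $\lambda_{n+1}<2\mu$. Then $(\mathcal P_n)$ holds and $\lambda_n\le2^{25}\mu$, so that \eqref{S3} gives \eqref{lin}.
\end{proof}

We next give a condition on the initial data which guarantees \eqref{small}.

\begin{lemma}\label{L6}
There is $K\ge\max\{4,(8/\delta)^{1/2}\}$, depending only on $k$ and $\nu$, such that \eqref{lin} holds whenever
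\begin{equation}\label{init}
f_0+|g_0-1|\le K^{-2}\ \text{ in $I_{2K}$}\qquad\text{and}\qquad\int_{I_r}\rho_0\,dx\le\frac{\delta r^3}8\ \text{ for $r\ge2K$.}
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{init} for some $K\ge4$ and let $|x_1|\le K$. The integral of $\rho_0$ over $I_r(x_1)$ is at most $Cr$ if $r\le K$. It is at most $\delta r^3$ if $r\ge K$, because $I_r(x_1)\subset I_{2r}$ in that case. Thus the solution translated by $x_1$ satisfies $(H_m)$ for some $m$ independent of $K$ and $x_1$. Covering $I_K$ by intervals of length $2$, we deduce from \eqref{B2} that
\[
\int_0^2\!\!\int_{I_K}\rho^3\,dx\,dt\le CK.
\]
We apply Lemma~\ref{L4} with $U=1$, $\lambda=K^{-2}$, and a function $\zeta=\zeta(x)$ which equals $1$ on $I_2$, vanishes outside $I_K$, and satisfies $|\p_x\zeta|\le2/K$. Since $S(0)\le CK^{-2}$ in $I_K$, we obtain
\[
\sup_{t\in[0,2]}\int_{I_2}S\,dx+\int_0^2\!\!\int_{I_2}|\p_xu|^2\,dx\,dt\le CK^{-1}+CK^{-2}K^{1/2}K\le CK^{-1/2}.
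\]
By \eqref{CK}, $\int_{I_2}(f+|g-1|)(t)\,dx\le CK^{-1/4}$ for $t\in[0,2]$. Then \eqref{GN} gives $\int_0^2\int_{I_2}|\rho-1|^4\,dx\,dt\le C/K$. Hence \eqref{small} holds if $K$ is large enough, and Proposition~\ref{PE} applies.
\end{proof}

\subsection{The choice of the point and of the scale}

We first prove the flux estimate in a normalized situation.

\begin{lemma}\label{L7}
There is $\tau\in(0,1/2)$, depending only on $k$ and $\nu$, with the following property. If $\int_{I_r}\rho_0\,dx\le\delta r^3$ for all $r\ge1$, with equality for $r=1$, then
\[
\essinf_{I_6}J_1\le C\int_{I_6}f(1)\,dx.
\]
\end{lemma}

\begin{proof}
Let $\eta\in(0,1/2)$ be a small number to be fixed below, and set $\tau:=\eta e^{-1/\eta}/2$. The constants are independent of $\eta$ until it is fixed. Condition $(H_\delta)$ holds, so that Lemma~\ref{L1} and Corollary~\ref{C1} apply. If $\int_{I_6}f(1)\,dx\ge\eta$, then the claim, with constant $C/\eta$, follows from \eqref{E2}. We therefore assume that $\int_{I_6}f(1)\,dx<\eta$.

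Since $\int_{2\tau}^\eta d\theta/\theta=1/\eta$, estimate \eqref{E1} provides $\theta\in(2\tau,\eta)$ such that, at time $s:=1-\theta$, we have $u(s)\in H^1$ and
\begin{equation}\label{time}
\int_{I_6}|\p_xu(s)|^2\,dx\le\frac{C\eta}\theta.
\end{equation}
Moreover, \eqref{weak} and \eqref{E2} give
\begin{equation}\label{fs}
\int_{I_4}f(s)\,dx\le\eta+C\theta^{1/6}\le C\eta^{1/6}.
\end{equation}
Next, $w(s,0)\le\delta$ by \eqref{B1}, and hence
\[
\int_\R(4-|x|)_+\,\rho(s)\,dx=\int_\R(4-|x|)_+\,\rho_0\,dx+w(s,4)+w(s,-4)-2w(s,0)\ge3\delta-2\delta.
\]
Thus $\int_{I_4}\rho(s)\,dx\ge\delta/4$. For $c_0\in(0,1)$, the set where $\rho(s)<c_0$ contributes at most $8c_0$ to this integral. By \eqref{E1}, the set where $\rho(s)>1/c_0$ contributes at most $C/|\ln c_0|$. We may thus fix $c_0$, depending only on $k$ and $\nu$, such that
\[
G:=\{x\in I_4\,:\,c_0\le\rho(s,x)\le1/c_0\}
\]
carries a mass of at least $\delta/8$. In particular $|G|\ge c_0\delta/8$.

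We now apply Chebyshev's inequality to \eqref{fs} and the weak type estimate for the Hardy--Littlewood maximal function to \eqref{time}. We find $x_0\in G$ at which $f(s)$ is at most $C\eta^{1/6}$ and the maximal function of $|\p_xu(s)|^2{\bf 1}_{I_6}$ is at most $C\eta/\theta$. By the Cauchy--Schwarz inequality,
\[
|u(s,x)-u(s,x_0)|\le C(\eta/\theta)^{1/2}|x-x_0|\qquad\text{for $|x-x_0|\le2$.}
\]
Let $\tilde u$ be given by \eqref{scal} with these $s$, $x_0$, and $\theta$, and with $\ell:=(\theta\rho(s,x_0))^{1/2}\le C\eta^{1/2}$. Then $\tilde\rho_0(0)=1$ and
\[
|\tilde\rho_0(x)-1|\le C\eta^{1/2}|x|,\qquad \tilde f_0(x)+|\tilde g_0(x)-1|\le C\eta^{1/6}+C\eta^{1/2}|x|\qquad\text{for $|x|\le2/\ell$.}
\]
For small $\eta$ we have $2K\le2/\ell$, and $\tilde u$ satisfies the first condition in \eqref{init}. If $2K\le r\le2/\ell$, then $K^2\ge8/\delta$ gives
\[
\int_{I_r}\tilde\rho_0\,dx\le2r+C\eta^{1/2}r^2\le\Big(\frac\delta{16}+C\eta^{1/2}\Big)r^3.
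\]
If $r\ge2/\ell$, then $I_{\ell r}(x_0)\subset I_{3\ell r}$, and \eqref{B2} gives
\[
\int_{I_r}\tilde\rho_0\,dx=\frac\theta{\ell^3}\int_{I_{\ell r}(x_0)}\rho(s)\,dx\le C\theta r^3\le C\eta r^3.
\]
We can therefore fix $\eta$, depending only on $k$ and $\nu$, so that $\tilde u$ satisfies \eqref{init}. By Lemma~\ref{L6} it satisfies \eqref{lin}. Since the mass and the integrated flux scale in the same way, we deduce that
\[
\essinf_{x\in I_\ell(x_0)}\int_{1-\theta/2}^{1+\theta/2}(f|\p_xp|)(t,x)\,dt\le C\int_{I_{2\ell}(x_0)}f(1)\,dx.
\]
As $\theta/2>\tau$ and $I_{2\ell}(x_0)\subset I_6$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PF}]
Let $\tau$ be given by Lemma~\ref{L7}. The function
\[
\varphi(\ell):=\frac t{\ell^3}\int_{I_\ell(x_1)}\rho_0\,dx
\]
is continuous on $(0,\infty)$, and $\varphi\le\delta$ on $[r,\infty)$ by assumption. For $\ell\in(0,r]$, let $\tilde u$ be the solution \eqref{scal} with $s=0$, $x_0=x_1$, and $\theta=t$. It satisfies $\int_{I_b}\tilde\rho_0\,dx=\varphi(\ell b)\,b^3$ for all $b>0$.

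Suppose first that $\varphi>\delta$ somewhere, and take $\ell:=\sup\{\ell'>0:\varphi(\ell')>\delta\}\in(0,r]$. Then $\varphi(\ell)=\delta$ and $\varphi\le\delta$ on $[\ell,\infty)$. Lemma~\ref{L7} applies to $\tilde u$ and gives, after scaling back,
\[
\essinf_{I_{6r}(x_1)}J_t\le\essinf_{I_{6\ell}(x_1)}J_t\le C\int_{I_{6\ell}(x_1)}f(t)\,dx\le C\int_{I_{6r}(x_1)}f(t)\,dx.
\]
Otherwise $\varphi\le\delta$ everywhere, and $\tilde u$ satisfies $(H_\delta)$ for every $\ell\in(0,r]$. Applying \eqref{E2} to $\tilde u$ and scaling back, we get $\essinf_{I_{6\ell}(x_1)}J_t\le C\ell^3/t$. Letting $\ell\to0$ shows that the left-hand side of \eqref{flux} vanishes.
\end{proof}

\end{document}
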